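# TF equivalence classes have simplicial closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asai and Iyama proved that, for each object $M$ of an abelian length category with finitely many simples, the closures of the $M$-TF equivalence classes form a complete polyhedral generalized fan. For the TF equivalence itself, they asked whether the closure of a class is polyhedral, whether it is simplicial, and whether the class is open in its closure. We answer all three questions affirmatively. The closures are the normal cones of a convex body and generate a complete simplicial fan. A class containing a lattice point is the open cone on part of a lattice basis. In general, the classes inside a closure are governed by a finite preorder, and every finite preorder occurs. Finally, we realize the cones of invariant measures of interval exchanges as TF classes of gentle algebras. Hence a TF class need not be the relative interior of its closure.

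## 1. Introduction

### 1.1 Notation

Let $\mathcal A$ be an essentially small abelian length category with $n$ isomorphism classes of simple objects, $1\le n<\infty$. Put
$$K=K_0(\mathcal A),\qquad V=\operatorname{Hom}(K,\mathbb R),\qquad V_{\mathbb Z}=\operatorname{Hom}(K,\mathbb Z).$$
For $\theta\in V$ let
$$\mathcal T_\theta=\{M:\theta(X)>0\text{ for all nonzero quotients }X\text{ of }M\},$$
$$\mathcal F_\theta=\{M:\theta(X)<0\text{ for all nonzero subobjects }X\text{ of }M\}.$$
Define $\overline{\mathcal T}_\theta$ and $\overline{\mathcal F}_\theta$ by the corresponding weak inequalities. Then $(\mathcal T_\theta,\overline{\mathcal F}_\theta)$ and $(\overline{\mathcal T}_\theta,\mathcal F_\theta)$ are torsion pairs [BKT].

The semistable category $\mathcal W_\theta=\overline{\mathcal T}_\theta\cap\overline{\mathcal F}_\theta$ is an extension-closed abelian length subcategory. Its simple objects are the *$\theta$-stable* objects: the $M\neq0$ with $\theta(M)=0$ and $\theta(L)<0$ for all $0\ne L\subsetneq M$.

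Write $\eta\preceq\theta$ if $\mathcal T_\eta\subseteq\mathcal T_\theta$ and $\mathcal F_\eta\subseteq\mathcal F_\theta$. Equivalently, $\overline{\mathcal F}_\theta\subseteq\overline{\mathcal F}_\eta$ and $\overline{\mathcal T}_\theta\subseteq\overline{\mathcal T}_\eta$. The equivalence relation associated with this preorder is the *TF equivalence* [As]. Its classes $[\theta]$ are convex and stable under positive scaling. For $E=[\theta]$, let $w(E)$ be the rank of the subgroup of $K$ generated by $\mathcal W_\theta$.

The Newton polytope $\mathrm N(M)\subseteq K\otimes\mathbb R$ is the convex hull of the classes of the subobjects of $M$. For a compact convex set $Q$, we write $Q_\theta$ for the exposed face on which $\theta$ is maximal.

### 1.2 Previous results

For each $M\in\mathcal A$, Asai and Iyama introduced a coarsening of the TF equivalence, the $M$-TF equivalence. Their main theorem [AI, Theorems 1.4 and 1.7] says that its classes are the relative interiors of the cones in the normal generalized fan $\Sigma(M)$ of $\mathrm N(M)$. These cones need not be simplicial.

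A TF class is an intersection of $M$-TF classes, in general of infinitely many, so this theorem does not determine its shape. They left the following open, already for modules over a finite-dimensional algebra.

**Problem** [AI, Problem 1.1]. Let $E$ be a TF class. Is $\overline E$ a polyhedral cone? Is it simplicial? Is $E$ open in $\overline E$?

For finite-dimensional algebras, positive answers were known for:

- classes in the $g$-fan [As, Proposition 3.11];
- classes of lattice points over hereditary or $E$-tame algebras [AI2, Theorem 1.3];
- classes of tame $g$-vectors [HY, Theorem 1.2].

Haerizadeh and Yassemi [HY] showed that the canonical summands of the multiples of a lattice point generate a rational simplicial cone. Its relative interior was conjectured to be the TF class [AI2, Conjecture 1.2], which would have solved the Problem for lattice points. Yan and Zhu [YZ] disproved that conjecture.

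Broomhead, Pauksztello, Ploog and Woolf [BPPW] constructed a complete *heart fan* in $V$, using a notion of fan that does not require the cones to be polyhedral.

### 1.3 New results

Our first theorem extends the fan theorem of [AI] from a single object to the whole category, and solves the Problem.

**Theorem A.** *Let $E$ be any TF class of $\mathcal A$.*

1. *The closure $\overline E$ is a simplicial cone: $\overline E=\sum_{i=1}^d\mathbb R_{\ge0}\eta_i$ with $\eta_1,\dots,\eta_d$ linearly independent.*
2. *Give $P_E=\{1,\dots,d\}$ the preorder $i\le j\iff\eta_i\preceq\eta_j$. For $\eta=\sum a_i\eta_i\in\overline E$, let $D(\eta)$ be the lower set generated by $\{i:a_i>0\}$. For $\eta,\eta'\in\overline E$,*
$$\eta\preceq\eta'\iff D(\eta)\subseteq D(\eta').$$
*Thus $\overline E$ is a union of finitely many TF classes, indexed by the lower sets of $P_E$. The class $E$ is open in $\overline E$.*
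3. *The closures of the TF classes, together with their faces, form a complete simplicial fan, possibly infinite. It refines every $\Sigma(M)$ and equals the heart fan.*
4. *There is a compact convex set $\mathrm N$, a countable weighted Minkowski sum of Newton polytopes, such that $[\theta]\mapsto\mathrm N_\theta$ is an order-reversing bijection from TF classes to exposed faces of $\mathrm N$. The normal cone of $\mathrm N_\theta$ is $\overline{[\theta]}$, and $\dim\mathrm N_\theta=w([\theta])$.*

**Theorem B.** *Every TF class satisfies $\dim E+w(E)\le n$. The following are equivalent.*

- *(a) $E$ contains a point of $V_{\mathbb Z}$.*
- *(b) $\dim E+w(E)=n$.*
- *(c) $E=\sum_{i=1}^d\mathbb R_{>0}\eta_i$, where $\eta_1,\dots,\eta_d$ is part of a basis of $V_{\mathbb Z}$.*

So the class of every lattice point has the same shape as a class in the $g$-fan, even though canonical decompositions may fail to find its generators. In particular, rational points are dense in such a class and its closure contains finitely many classes. These are parts (1) and (3) of [HY, Conjecture 1.7].

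The next two theorems show that Theorem A is sharp. In them, $k$ is an algebraically closed field.

**Theorem C.** *For every nonempty finite preordered set $P$, there is a Hom-finite $k$-linear abelian length category with $2|P|$ simples and a TF class $E$ such that $P_E\cong P$.*

Theorems A and C together classify, up to linear isomorphism, the closures of TF classes with their partitions into TF classes.

**Theorem D.** *Let $f$ be an exchange of $\ell\ge2$ intervals without connections (see §6). There is a finite-dimensional gentle $k$-algebra with $\ell+1$ simples and a TF class linearly isomorphic to the cone of nonzero finite $f$-invariant measures.*

*In particular, for every $d\ge1$, some gentle algebra with $2d+1$ simples has a $d$-dimensional TF class with $E=\overline E\setminus\{0\}$.*

Thus the stronger reading of the last question in the Problem, that $E$ is the relative interior of $\overline E$, fails for an algebra with five simples. I do not know whether a non-symmetric preorder $P_E$ can occur for a finite-dimensional algebra.

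The idea behind Theorem A is to view $\overline E$ as a face of the cone of nonnegative additive functions on a tilted heart. Any two such functions have an infimum. Tilting preserves the Grothendieck group, so this infimum lies in $V$ again.

### 1.4 Results used from [As] and [AI]

- **(F1)** $\overline{[\theta]}=\{\eta:\eta\preceq\theta\}$. See [As, Lemma 2.16] and [AI, Lemma 2.20].
- **(F2)** $\theta$ and $\eta$ are TF equivalent if and only if $\mathcal W_\zeta$ is constant for $\zeta$ on the segment joining them. See [As, Theorem 2.17] and [AI, Proposition 2.19].
- **(F3)** TF equivalence is the intersection of all $M$-TF equivalences. The $(M\oplus M')$-TF equivalence is the intersection of those for $M$ and $M'$. See [AI, Proposition 3.2].
- **(F4)** The closure of the $M$-TF class of $\theta$ is $\{\eta:\mathrm N(M)_\theta\subseteq\mathrm N(M)_\eta\}$. The face $\mathrm N(M)_\theta$ is a translate of the convex hull of the classes of certain objects of $\mathcal W_\theta$. See [AI, Lemmas 3.18 and 3.19].

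## 2. Nonnegative additive functions

Let $\mathcal H$ be an essentially small abelian category, with no chain conditions assumed. Let $C(\mathcal H)$ be the cone of homomorphisms $K_0(\mathcal H)\to\mathbb R$ that are nonnegative on objects. Functions on objects are compared pointwise.

For $\alpha\in C(\mathcal H)$, the objects $X$ with $\alpha(X)=0$ form a Serre subcategory $Z(\alpha)$. Call $0\ne\eta\in C(\mathcal H)$ *extremal* if every $\alpha\in C(\mathcal H)$ with $\alpha\le\eta$ is a multiple of $\eta$.

The following lemma is a form of the classical Riesz–Kantorovich construction. The resulting lattice property of additive functions is not new: see [Ma, Lemma 7.2], and [CB] for related results on integer-valued functions.

**Lemma 2.1.** *Let $\varphi\ge0$ be a real function on the isomorphism classes of $\mathcal H$. Suppose that $\varphi(X)\ge\varphi(X')+\varphi(X'')$ for every exact sequence $0\to X'\to X\to X''\to0$. Define*
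$$\varphi^\flat(X)=\inf\sum_{i=1}^m\varphi(X_i/X_{i-1}),$$
*the infimum being over all finite filtrations $0=X_0\subseteq\dots\subseteq X_m=X$. Then $\varphi^\flat\in C(\mathcal H)$, and $\varphi^\flat$ is the largest additive function bounded above by $\varphi$.*

*Proof.* Take an exact sequence $0\to X'\to X\xrightarrow{p}X''\to0$. Concatenating filtrations of $X'$ and $X''$ gives $\varphi^\flat(X)\le\varphi^\flat(X')+\varphi^\flat(X'')$.

Conversely, a filtration $(X_i)$ of $X$ induces filtrations $X_i'=X'\cap X_i$ and $X_i''=p(X_i)$, with exact sequences
$$0\to X_i'/X_{i-1}'\to X_i/X_{i-1}\to X_i''/X_{i-1}''\to0.$$
The hypothesis on $\varphi$ gives $\sum\varphi(X_i/X_{i-1})\ge\varphi^\flat(X')+\varphi^\flat(X'')$. Hence $\varphi^\flat$ is additive.

Clearly $0\le\varphi^\flat\le\varphi$. If $\psi\le\varphi$ is additive, then summing over any filtration shows $\psi\le\varphi^\flat$. ∎

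**Proposition 2.2.** *If $K_0(\mathcal H)$ has finite rank, then $C(\mathcal H)$ is a simplicial cone.*

*Proof.* Suppose that $\eta,\alpha,\beta\in C(\mathcal H)$ and $\eta\le\alpha+\beta$. The pointwise minimum $\varphi=\min(\eta,\alpha)$ satisfies the hypothesis of Lemma 2.1. The additive function $\eta-\beta$ is bounded above by $\varphi$, hence by $\varphi^\flat$. Thus
$$\eta=\varphi^\flat+(\eta-\varphi^\flat),\qquad 0\le\varphi^\flat\le\alpha,\qquad 0\le\eta-\varphi^\flat\le\beta.$$
By induction, whenever $\eta\le\sum_j\alpha_j$ in $C(\mathcal H)$, there are $\gamma_j\in C(\mathcal H)$ with
$$\eta=\sum_j\gamma_j,\qquad\gamma_j\le\alpha_j.\tag{1}$$

The cone $C(\mathcal H)$ is closed, convex and finite-dimensional, and contains no line. By Minkowski's theorem it is generated by its extremal elements. It remains to show that pairwise non-proportional extremal elements are linearly independent.

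A nontrivial relation among them can be written as
$$\sum_{i\in I}a_i\eta_i=\sum_{j\in J}a_j\eta_j,$$
with $I\ne\emptyset$, $I\cap J=\emptyset$ and positive coefficients. Fix $i\in I$. By (1), $a_i\eta_i=\sum_{j\in J}\gamma_j$ with $0\le\gamma_j\le a_j\eta_j$. Also $\gamma_j\le a_i\eta_i$. So each $\gamma_j$ is a multiple of both $\eta_i$ and $\eta_j$, and is therefore zero. This gives $\eta_i=0$, a contradiction. ∎

**Lemma 2.3.** *Let $\eta\in C(\mathcal H)$ be extremal and let $\mathcal S_1,\dots,\mathcal S_m$ be Serre subcategories, $m\ge1$. If $\eta$ vanishes on $\bigcap_j\mathcal S_j$, then it vanishes on some $\mathcal S_j$.*

*Proof.* By induction it suffices to treat $m=2$. Suppose that $\eta$ does not vanish on $\mathcal S_1$. Put $\varphi(X)=0$ for $X\in\mathcal S_1$, and $\varphi(X)=\eta(X)$ otherwise. Since $\mathcal S_1$ is closed under subobjects and quotients, Lemma 2.1 applies.

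We have $0\le\varphi^\flat\le\eta$, so $\varphi^\flat$ is a multiple of $\eta$. It vanishes on $\mathcal S_1$, so $\varphi^\flat=0$.

Since $\eta$ vanishes on $\mathcal S_1\cap\mathcal S_2$, we have $\varphi=\eta$ on $\mathcal S_2$. As $\mathcal S_2$ is closed under subquotients, it follows that $\eta=\varphi^\flat=0$ on $\mathcal S_2$. ∎

## 3. Proof of Theorem A

Let $(\mathcal T,\mathcal F)$ be a torsion pair in $\mathcal A$. Its tilt
$$\mathcal H=\{X\in D^b(\mathcal A):H^0X\in\mathcal T,\ H^{-1}X\in\mathcal F,\ H^iX=0\text{ for }i\ne0,-1\}$$
is the heart of a bounded t-structure [HRS]. Hence $K_0(\mathcal H)=K_0(D^b(\mathcal A))=K$, with $[X]=[H^0X]-[H^{-1}X]$. Therefore
$$\begin{aligned}C(\mathcal H)&=\{\eta\in V:\eta\ge0\text{ on }\mathcal T,\ \eta\le0\text{ on }\mathcal F\}\\&=\{\eta\in V:\mathcal F_\eta\subseteq\mathcal F,\ \mathcal T_\eta\subseteq\mathcal T\}.\end{aligned}\tag{2}$$
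For the second equality, note that $\eta\ge0$ on $\mathcal T$ means $\mathcal T\subseteq\overline{\mathcal T}_\eta$, which means $\mathcal F_\eta\subseteq\mathcal F$. The other condition is dual.

The heart fan of [BPPW] consists of the faces of the cones (2). Every $\theta\in V$ lies in one of these cones, for example the one given by $(\overline{\mathcal T}_\theta,\mathcal F_\theta)$.

**Lemma 3.1.** *Let $\theta\in C(\mathcal H)$ and $\eta\in V$. Then $\eta\preceq\theta$ if and only if $\eta\in C(\mathcal H)$ and $Z(\theta)\subseteq Z(\eta)$.*

*Proof.* Suppose that $\eta\preceq\theta$. Then $\eta\in C(\mathcal H)$ by (2), and $\mathcal W_\theta\subseteq\mathcal W_\eta$. Let $X\in Z(\theta)$. Then $\theta$ vanishes on both $H^0X\in\overline{\mathcal T}_\theta$ and $H^{-1}X\in\overline{\mathcal F}_\theta$. Both objects therefore lie in $\mathcal W_\theta$, and so $\eta(X)=0$.

Conversely, suppose that $\eta\in C(\mathcal H)$ and $Z(\theta)\subseteq Z(\eta)$. A nonzero quotient $X$ of an object of $\mathcal T_\eta$ lies in $\mathcal T\subseteq\mathcal H$ and satisfies $\eta(X)>0$. Hence $X\notin Z(\theta)$, that is, $\theta(X)>0$. This proves $\mathcal T_\eta\subseteq\mathcal T_\theta$. Applying the same argument to $X[1]$, for a nonzero subobject $X$ of an object of $\mathcal F_\eta$, gives $\mathcal F_\eta\subseteq\mathcal F_\theta$. ∎

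**Proof of A(1).** Write $E=[\theta]$ and choose $\mathcal H$ with $\theta\in C(\mathcal H)$. By (F1) and Lemma 3.1,
$$\overline E=\{\eta\in C(\mathcal H):\eta\text{ vanishes on }Z(\theta)\}.$$
This is a face of $C(\mathcal H)$, so it is simplicial by Proposition 2.2. Its generators $\eta_1,\dots,\eta_d$ are extremal in $C(\mathcal H)$. ∎

**Proof of A(2).** For $\eta=\sum a_j\eta_j\in\overline E$ we have
$$Z(\eta)=\bigcap_{a_j>0}Z(\eta_j).\tag{3}$$
By Lemmas 3.1 and 2.3, $\eta_i\preceq\eta$ holds if and only if $\eta_i\preceq\eta_j$ for some $j$ with $a_j>0$. (For $\eta=0$ both statements are false.) Thus
$$D(\eta)=\{i:\eta_i\preceq\eta\}.$$
So $\eta\preceq\eta'$ implies $D(\eta)\subseteq D(\eta')$. Conversely, if $D(\eta)\subseteq D(\eta')$, then $Z(\eta')\subseteq Z(\eta_j)$ whenever $a_j>0$. By (3) and Lemma 3.1, $\eta\preceq\eta'$.

By (F1), $\overline E$ is a union of TF classes. Each lower set $D$ equals $D(\sum_{i\in D}\eta_i)$, so these classes correspond bijectively to the lower sets.

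Since $\eta_i\preceq\theta$ for all $i$, we have $E=\{\eta\in\overline E:D(\eta)=P_E\}$. Positive coordinates remain positive under small perturbations, so this set is open in $\overline E$. ∎

**Proof of A(3).** We have seen that each $\overline E$ is a face of some $C(\mathcal H)$. Conversely, let $\theta$ be the sum of the generators of $C(\mathcal H)$. Then $Z(\theta)\subseteq Z(\eta)$ for every $\eta\in C(\mathcal H)$, so $C(\mathcal H)=\overline{[\theta]}$. Our collection of cones is therefore the heart fan, and all its cones are simplicial.

The fan property is proved in [BPPW], and also follows from A(2). Indeed, suppose that $\alpha,\beta\in\overline E$ and $\alpha+\beta\in\overline{E'}$. Then $\alpha,\beta\preceq\alpha+\beta$, so $\alpha,\beta\in\overline{E'}$ by (F1). Thus $\overline E\cap\overline{E'}$ is a face of $\overline E$, and by symmetry of $\overline{E'}$.

The cones cover $V$. By (F3), each lies in a cone of $\Sigma(M)$. ∎

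**Proof of A(4).** Newton polytopes have integral vertices, so we can list the distinct ones as $Q^1,Q^2,\dots$. Choose $c_r>0$ with $\sum_rc_r\max_{v\in Q^r}\|v\|<\infty$, and put
$$\mathrm N=\Big\{\sum_rc_rv_r:v_r\in Q^r\Big\}.$$
This set is convex. It is compact, being a continuous image of $\prod_rQ^r$.

A point $\sum c_rv_r$ lies in $\mathrm N_\theta$ if and only if $v_r\in Q^r_\theta$ for every $r$. Hence $\mathrm N_\theta\subseteq\mathrm N_\eta$ if and only if
$$\mathrm N(M)_\theta\subseteq\mathrm N(M)_\eta\quad\text{for all }M.\tag{4}$$
If $\eta\preceq\theta$, then (4) holds by (F1), (F3) and (F4). For the converse, the definitions give
$$M\in\overline{\mathcal T}_\theta\iff[M]\in\mathrm N(M)_\theta,\qquad M\in\overline{\mathcal F}_\theta\iff0\in\mathrm N(M)_\theta.$$
So (4) implies $\eta\preceq\theta$. We have shown that $\mathrm N_\theta\subseteq\mathrm N_\eta$ if and only if $\eta\preceq\theta$. This gives the bijection. With (F1), it identifies the normal cone $\{\eta:\mathrm N_\theta\subseteq\mathrm N_\eta\}$ with $\overline{[\theta]}$.

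The direction space of $\mathrm N_\theta$ is the sum of the direction spaces of the faces $\mathrm N(M)_\theta$. By (F4), these lie in the span of the classes of $\mathcal W_\theta$. For $M\in\mathcal W_\theta$, the face $\mathrm N(M)_\theta$ contains both $0$ and $[M]$. Hence $\dim\mathrm N_\theta=w([\theta])$. ∎

As a by-product, [AI, Proposition 3.8] extends to length categories. This case is stated there to be open.

**Corollary 3.2.** *The category $\mathcal A$ has finitely many bricks up to isomorphism if and only if TF equivalence coincides with $M$-TF equivalence for some $M$.*

*Proof.* If such an $M$ exists, there are finitely many TF classes, since $\Sigma(M)$ is finite. If there are finitely many TF classes, use (F3) to choose an object separating each pair of them, and let $M$ be the direct sum.

By Theorem A and (F1), there are finitely many TF classes exactly when the heart fan is finite. By [BPPW, Theorem A], this holds exactly when there are finitely many torsion pairs. By [En, Theorem 5.5], that is equivalent to having finitely many bricks. ∎

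## 4. Proof of Theorem B

Write $E=[\theta]$. Let $L\subseteq V$ be the annihilator of $\mathcal W_\theta$. It is a rational subspace of dimension $n-w(E)$ containing $E$, which proves the inequality.

If (b) holds, then $E$ has nonempty interior in $L$. So it contains a rational point, and hence a lattice point. Thus (b) implies (a). Clearly (c) implies (a).

Assume (a), and choose $\theta\in E\cap V_{\mathbb Z}$. Let $\mathcal H$ be the tilt at $(\overline{\mathcal T}_\theta,\mathcal F_\theta)$. Since $\theta$ is negative on nonzero objects of $\mathcal F_\theta$, we have $Z(\theta)=\mathcal W_\theta$. Form the Serre quotient $\mathcal Q=\mathcal H/\mathcal W_\theta$. The localization sequence [We, Theorem II.6.4] gives
$$K_0(\mathcal Q)=K/\langle[W]:W\in\mathcal W_\theta\rangle.$$

The additive function $\theta$ takes a positive integer value on each nonzero object of $\mathcal Q$. Thus each $X\in\mathcal Q$ has finite length, at most $\theta(X)$. By the Jordan–Hölder theorem, $K_0(\mathcal Q)$ is free on the isomorphism classes of simple objects. Comparing ranks, there are $d=n-w(E)$ of them, say $Y_1,\dots,Y_d$.

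Let $\eta_1,\dots,\eta_d\in V_{\mathbb Z}$ be the pullbacks of the dual basis. The surjection $K\to K_0(\mathcal Q)$ splits, so they form part of a basis of $V_{\mathbb Z}$.

By Lemma 3.1, $E=\{\eta\in C(\mathcal H):Z(\eta)=\mathcal W_\theta\}$. These are exactly the homomorphisms $K_0(\mathcal Q)\to\mathbb R$ that are positive on all nonzero objects, or equivalently on $Y_1,\dots,Y_d$. Hence $E=\sum\mathbb R_{>0}\eta_i$, which proves (b) and (c). ∎

## 5. Proof of Theorem C

### 5.1 Subdividing a silting cone

Let $A$ be a basic finite-dimensional $k$-algebra. We use right modules and identify $K_0(\operatorname{proj}A)$ with $V_{\mathbb Z}$. A *silting basis* is the list $g_x=[U_x]$, $1\le x\le n$, of classes of the indecomposable summands of a basic two-term silting complex. It is a basis of $V_{\mathbb Z}$. We use three standard facts.

- **(S1)** The relative interior of each face of $\sum_x\mathbb R_{\ge0}g_x$ is a TF class [As, Proposition 3.11].
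- **(S2)** There are objects $X_y\in D^b(\operatorname{mod}A)$ such that $\mathbf R\!\operatorname{Hom}(U_x,X_y)$ is $k$ if $x=y$ and is zero otherwise. Each $X_y$ lies in $\operatorname{mod}A$ or in $(\operatorname{mod}A)[1]$. See [KY] and [BY, §4].
- **(S3)** A two-term presilting complex is determined up to isomorphism by its class [DIJ, Theorem 6.5].

The classes $c_y=[X_y]$ form the basis dual to $(g_x)$. Call the index $y$ *positive* if $X_y$ is a module, and *negative* otherwise. This is the sign of the nonzero coordinates of $c_y$.

The next lemma is in the spirit of the rank two subdivision construction in [AHIKM].

**Lemma 5.1.** *Let $a,b$ be indices of opposite signs. There is a surjection of finite-dimensional algebras $A'\to A$ with square-zero kernel such that replacing $g_b$ by $g_b+g_a$ gives a silting basis for $A'$. All indices keep their signs.*

*Proof.* Write $\{a,b\}=\{i,j\}$, where $X_i=S$ and $X_j=S'[1]$ for modules $S,S'$. Let $(-)^*$ denote the $k$-dual. Let $A'=A\ltimes B$ be the trivial extension by the bimodule $B=S^*\otimes_kS'$, and put $U_x'=U_x\otimes_AA'$.

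For finitely generated projective $R$, there is a natural isomorphism $R\otimes_AS^*\cong\operatorname{Hom}_A(R,S)^*$. By (S2), the complex $U_y\otimes_AB$ is therefore quasi-isomorphic to $S'$ if $y=i$, and is acyclic otherwise. By adjunction and (S2),
$$\begin{aligned}\operatorname{Hom}(U_x',U_y'[1])&\cong\operatorname{Hom}(U_x,U_y[1])\oplus\operatorname{Hom}(U_x,U_y\otimes_AB[1])\\&\cong\begin{cases}k&\text{if }(x,y)=(j,i),\\0&\text{otherwise.}\end{cases}\end{aligned}\tag{5}$$

Choose a triangle $U_i'\to Y\to U_j'\xrightarrow{\xi}U_i'[1]$ with $\xi\ne0$. Then $Y$ is a two-term complex of class $g_i+g_j$. By (5), composition with $\xi$ gives surjections
$$\operatorname{Hom}(U_x',U_j')\to\operatorname{Hom}(U_x',U_i'[1]),\qquad\operatorname{Hom}(U_i',U_x')\to\operatorname{Hom}(U_j',U_x'[1])$$
for every $x$. The long exact sequences and (5) now give
$$\operatorname{Hom}(U_x',Y[1])=0=\operatorname{Hom}(Y,U_x'[1])$$
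for every $x$, and hence $\operatorname{Hom}(Y,Y[1])=0$.

Thus $Y\oplus\bigoplus_{x\ne b}U_x'$ is presilting. The thick subcategory it generates contains all $U_x'$, and hence $A'$. So it is silting.

We check that the displayed summands are indecomposable. The functor $-\otimes_{A'}A$ kills no nonzero perfect complex, because $B$ is nilpotent. It sends $U_x'$ to $U_x$, so $U_x'$ is indecomposable. It sends $Y$ to $U_i\oplus U_j$. If $Y$ decomposed, its two summands would therefore be presilting of classes $g_i$ and $g_j$. By (S3) they would be $U_i'$ and $U_j'$. By (5), this contradicts $\operatorname{Hom}(Y,Y[1])=0$.

Finally, the dual basis changes only by $c_a\mapsto c_a-c_b$. Since $c_a$ and $c_b$ have opposite signs, all signs are preserved. ∎

### 5.2 The construction

Start with the semisimple algebra $k^{P\times\{+,-\}}$. For $p\in P$, let $g_{p+}$ be the class of the indecomposable projective at $(p,+)$. Let $g_{p-}$ be the class of the shifted indecomposable projective at $(p,-)$. This is a silting basis with the indicated signs.

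Let $|\cdot|$ be the $\ell^1$-norm with respect to this initial basis, and write $\hat g=g/|g|$. All later basis vectors lie in the initial cone, on which this norm is additive.

By Lemma 5.1, we may perform any sequence of *moves* $g_b\mapsto g_b+g_a$ with $a,b$ of opposite signs, enlarging the algebra each time. A *double move at $q$* is the composite of two moves
$$(g_{q+},g_{q-})\longmapsto(g_{q+}+g_{q-},\ g_{q+}+2g_{q-}).$$
It replaces the segment $J_q=[\hat g_{q+},\hat g_{q-}]$ by a subsegment. Under repeated double moves, the coefficients are consecutive Fibonacci numbers. So both norms tend to infinity and the length of $J_q$ tends to zero.

Choose a sequence $(p_r,q_r)_{r\ge1}$ of pairs with $p_r\le q_r$ in which every such pair occurs infinitely often. Put $\varepsilon_r=2^{-r-3}$. *Round $r$*, with $(p,q)=(p_r,q_r)$, consists of two steps.

1. Perform double moves at $q$, at least once, until $J_q$ has length at most $\varepsilon_r$ and, if $p\ne q$, also $|g_{p-}|\le\varepsilon_r|g_{q+}|$.
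2. If $p\ne q$, replace $g_{q+}$ by $g_{q+}+g_{p-}$.

Let $A_r$ be the algebra after round $r$, and let $C_r$ be the cone on its silting basis. The cones $C_r$ decrease. The surjections $A_{r+1}\to A_r$ give full embeddings of module categories, with images closed under subquotients. Therefore
$$\mathcal A=\bigcup_r\operatorname{mod}A_r$$
is a Hom-finite abelian length category with $2|P|$ simples. Two elements of $V$ are TF equivalent for $\mathcal A$ exactly when they are TF equivalent for every $A_r$.

**The limit cone.** Step 2 moves $\hat g_{q+}$ by at most $2\varepsilon_r$. Hence, after round $r$, each segment $J_q$ lies in the closed $2\varepsilon_r$-neighbourhood of its previous position. It has length at most $3\varepsilon_r$ if $q=q_r$, and is unchanged otherwise. Since $\sum_r2\varepsilon_r=1/4$, the segments $J_q$ converge to a point $\eta_q$ within distance $1/4$ of the initial segment.

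The initial segments consist of unit vectors and have pairwise disjoint coordinate supports. Hence, for all real $a_q$,
$$\Big|\sum_qa_q\eta_q\Big|\ge\frac34\sum_q|a_q|.$$
So the $\eta_q$ are linearly independent.

Each $\eta_q$ lies in every $C_r$. Conversely, a unit vector in $\bigcap_rC_r$ is, at every stage, a convex combination of the $\hat g_{q\pm}$. In the limit it is a convex combination of the $\eta_q$. Thus
$$\bigcap_rC_r=\sum_{q\in P}\mathbb R_{\ge0}\eta_q.\tag{6}$$

**Claim.** *At every stage, the coordinate of $\eta_q$ at $g_{p\pm}$ is positive if $p\le q$, and zero otherwise.*

By transitivity of $\le$, all later versions of $g_{q\pm}$ lie in the span of the current $g_{p\pm}$ with $p\le q$. This proves the vanishing.

Write $x_a\ge0$ for the coordinates of $\eta_q$. A move $g_b\mapsto g_b+g_a$ gives
$$x_a^{\rm old}=x_a^{\rm new}+x_b^{\rm new}$$
and leaves the other coordinates unchanged. In particular, coordinates never increase. If one of $x_{p+},x_{p-}$ is positive after a double move at $p$, then both were positive before it. Double moves at $p$ occur arbitrarily late. So if $x_{p+}+x_{p-}>0$ at all stages, then both coordinates are positive at all stages.

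Suppose that $x_{q+}+x_{q-}=0$ at some stage. Then it is zero at all later stages. In the limit, $\eta_q$ is a convex combination of the $\eta_p$ with $p\ne q$, contradicting linear independence. So $x_{q\pm}>0$ at all stages.

If $p\le q$ and $p\ne q$, the move $g_{q+}\mapsto g_{q+}+g_{p-}$ occurs arbitrarily late. Hence $x_{p-}>0$ at all stages, and so also $x_{p+}>0$. This proves the claim.

**Conclusion.** Let $\eta=\sum a_q\eta_q$ with $a_q\ge0$, and let $D\subseteq P$ be the lower set generated by $\{q:a_q>0\}$. By the claim, $\eta$ lies in the relative interior of the face of $C_r$ indexed by $D\times\{+,-\}$, for every $r$. By (S1) and (6), its TF class for $\mathcal A$ consists of the points of the cone (6) that have the same lower set $D$.

Therefore $E=[\sum_q\eta_q]$ has closure (6), and $\overline{[\eta_q]}=\sum_{p\le q}\mathbb R_{\ge0}\eta_p$. By (F1), $\eta_p\preceq\eta_q$ if and only if $p\le q$. Thus $P_E\cong P$. ∎

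## 6. Proof of Theorem D

Torsion classes of gentle algebras were related to laminations in [CD], and band bricks to discrete interval exchanges in [DLP+]. The correspondence used below between invariant measures and conjugate interval exchanges is classical; see [Ve] and [Yo].

### 6.1 The interval exchange and its algebra

Fix $\ell\ge2$ and a permutation $\pi$ of $\{1,\dots,\ell\}$. For $\lambda\in\mathbb R_{>0}^\ell$ and $0\le i\le\ell$, put
$$a_i=\sum_{j\le i}\lambda_j,\qquad b_i=\sum_{\pi(j)\le i}\lambda_j,\qquad|\lambda|=a_\ell=b_\ell.$$
The *interval exchange* $f_\lambda$ is the bijection of $[0,|\lambda|)$ that translates $I_i=[a_{i-1},a_i)$ by $t_i=b_{\pi(i)}-a_i$. A *connection* is an equality
$$f_\lambda^m(b_p)=a_q\qquad\text{with }m\ge0\text{ and }0<p,q<\ell.$$
We use two classical results.

- **(K1)** If $f_\lambda$ has no connection, then every forward orbit is dense. In particular, there are no periodic points. See [Ke1] and [Yo].
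- **(K2)** For every $d\ge1$, some exchange of $2d$ intervals has no connection and has exactly $d$ ergodic invariant probability measures. See [Ke2] for $d=2$ and [Yo, §8] in general. Such examples go back to [Sa].

Let $\Lambda_\pi$ be given by the quiver with vertices $0,1,\dots,\ell$ whose arrows form two paths
$$0\xrightarrow{\alpha}1\xrightarrow{\alpha}\cdots\xrightarrow{\alpha}\ell,\qquad 0\xrightarrow{\beta}\pi^{-1}(\ell)\xrightarrow{\beta}\pi^{-1}(\ell-1)\xrightarrow{\beta}\cdots\xrightarrow{\beta}\pi^{-1}(1).$$
The relations say that every composite of an $\alpha$-arrow and a $\beta$-arrow, in either order, is zero. This is a finite-dimensional gentle algebra. Its indecomposable representations are string and band modules [BR]. Define
$$\theta_\lambda(M)=|\lambda|\dim M_0-\sum_{i=1}^\ell\lambda_i\dim M_i.$$

An *excursion to $i$* is the walk that follows the $\alpha$-path from $0$ to $i$ and returns to $0$ backwards along the $\beta$-path. Let $0\le p,q\le\ell$ and $i_1,\dots,i_m\in\{1,\dots,\ell\}$, with $m\ge0$. Denote by $M(p;i_1,\dots,i_m;q)$ the string module of the following walk:

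1. go backwards along the first $\ell-p$ arrows of the $\beta$-path, ending at $0$;
2. make excursions to $i_1,\dots,i_m$;
3. follow the first $q$ arrows of the $\alpha$-path.

### 6.2 Stable modules

**Lemma 6.1.**

*(a) Put $x_0=b_p$ and $x_s=x_{s-1}+t_{i_s}$. The module $M(p;i_1,\dots,i_m;q)$ is $\theta_\lambda$-stable if and only if*
$$a_{i_s-1}<x_{s-1}<a_{i_s}\quad(1\le s\le m)\qquad\text{and}\qquad x_m=a_q.\tag{7}$$

*(b) If $f_\lambda$ has no periodic point, then every $\theta_\lambda$-stable module is of this form.*

*Proof.* (a) Let $e_1,\dots,e_N$ be the standard basis, in the order of the walk. Consecutive vectors are joined either by an $\alpha$-edge $e_u\mapsto e_{u+1}$ or by a $\beta$-edge $e_{u+1}\mapsto e_u$. Give a basis vector the weight $|\lambda|$ if it lies at vertex $0$, and $-\lambda_i$ if it lies at vertex $i\ge1$. Let $y_u$ be the total weight of $e_1,\dots,e_u$, with $y_0=0$.

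We claim that stability is equivalent to
$$y_N=0,\qquad y_u>0\text{ at each }\alpha\text{-edge }(u,u+1),\qquad y_u<0\text{ at each }\beta\text{-edge }(u,u+1).\tag{8}$$
These conditions are necessary. At an $\alpha$-edge, $e_{u+1},\dots,e_N$ span a submodule. At a $\beta$-edge, $e_1,\dots,e_u$ span a submodule.

Conversely, assume (8), and let $L$ be a nonzero proper submodule. For a nonzero vector of $L$ lying at a single vertex, call the largest index occurring in it its *leading index*. By Gaussian elimination, the basis vectors indexed by the set $J$ of leading indices have the same dimension vector as $L$.

Every arrow either kills a basis vector or shifts its index, always by $+1$ for $\alpha$-arrows and by $-1$ for $\beta$-arrows. Hence $J$ is closed under the directed edges. Let $[u,v]$ be a maximal run of consecutive indices in $J$. Then $u=1$ or $(u-1,u)$ is an $\alpha$-edge, and $v=N$ or $(v,v+1)$ is a $\beta$-edge. Since $[u,v]\ne[1,N]$, its weight $y_v-y_{u-1}$ is negative by (8). Summing over the runs gives $\theta_\lambda(L)<0$, which proves the claim.

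At the successive visits to vertex $0$, the values of $y$ are $x_0,\dots,x_m$. At every other vertex $y$ decreases. On the $s$-th excursion, its value at the last $\alpha$-edge is $x_{s-1}-a_{i_s-1}$, and its value at the first $\beta$-edge is $x_{s-1}-a_{i_s}$. Also $y_N=x_m-a_q$. The inequalities in (8) hold automatically on the initial leg, and they hold on the final leg once $y_N=0$. So (8) is equivalent to (7).

(b) A stable module is indecomposable, so it is a string or band module. It has no simple quotient at a vertex $i\ge1$, because such a simple module has negative weight. Hence all peaks of its walk are at $0$.

By the relations and the reducedness of the walk, the direction changes exactly when the letter changes between $\alpha$ and $\beta$. After reversing the walk if necessary, a string therefore has the stated form, and a band is a cyclic sequence of excursions to some $i_1,\dots,i_m$ with $m\ge1$.

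Suppose that such a band module is stable. It carries a vector space of some dimension $r\ge1$ at each position of the cycle. Its weight is $r\sum_st_{i_s}=0$. Extend $(i_s)$ periodically, and put $x_0=0$ and $x_s=x_{s-1}+t_{i_s}$. Then $(x_s)$ is periodic.

For $s\le s'<s+m$, the arc from the bottom of excursion $s$ to the bottom of excursion $s'$ spans a nonzero proper submodule. Its weight is
$$r\big((x_{s'-1}-a_{i_{s'}})-(x_{s-1}-a_{i_s-1})\big)<0.$$
So there is a real number $c$ with
$$\max_s\,(a_{i_s-1}-x_{s-1})<c<\min_s\,(a_{i_s}-x_{s-1}).$$
Then $c+x_{s-1}\in I_{i_s}$ for all $s$, and hence $f_\lambda^m(c)=c$. This contradicts the hypothesis. ∎

The uniserial modules $M_\alpha=M(\ell;\,;\ell)$ and $M_\beta=M(0;\,;0)$ have dimension vector $(1,\dots,1)$. By Lemma 6.1 they are stable for every $\lambda$.

**Lemma 6.2.** *The exchange $f_\lambda$ has no connection if and only if $M_\alpha$ and $M_\beta$ are the only $\theta_\lambda$-stable modules.*

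*Proof.* Suppose that there is no connection. By (K1) and Lemma 6.1, every stable module comes from a solution of (7). In such a solution $x_s=f_\lambda^s(b_p)$. If $m\ge1$, then $x_0$ and $x_m$ lie in $(0,|\lambda|)$, so we obtain a connection. If $m=0$, then $b_p=a_q$, which is a connection unless $p=q\in\{0,\ell\}$. Only $M_\alpha$ and $M_\beta$ remain.

Conversely, take a connection with $m$ minimal, and put $x_s=f_\lambda^s(b_p)$. We have $x_0>0$, and $f_\lambda$ sends interior points of the intervals $I_i$ to positive numbers. By minimality and induction, each $x_s$ with $s<m$ is an interior point of some $I_i$. This gives a solution of (7) with $0<p,q<\ell$. On the corresponding stable module, both an $\alpha$-arrow and a $\beta$-arrow act nontrivially. So it is neither $M_\alpha$ nor $M_\beta$. ∎

### 6.3 Invariant measures

Assume that $f=f_\lambda$ has no connection, and let $E=[\theta_\lambda]$. For a nonzero finite $f$-invariant Borel measure $\mu$, put $\lambda^\mu=(\mu(I_1),\dots,\mu(I_\ell))$. We show that the linear map $\mu\mapsto\theta_{\lambda^\mu}$ is a bijection onto $E$.

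**The image lies in $E$.** By (K1), all orbits are infinite, so $\mu$ has no atoms. The preimages of any nonempty open interval under the iterates of $f$ cover $[0,|\lambda|)$, so $\mu$ is positive on every such interval. Hence $h(x)=\mu([0,x))$ is an increasing homeomorphism onto $[0,|\lambda^\mu|)$.

By invariance, $h$ sends the points $a_i,b_i$ for $\lambda$ to the corresponding points for $\lambda^\mu$. For $x\in I_i$,
$$h(f(x))=h(b_{\pi(i)-1})+h(x)-h(a_{i-1})=f_{\lambda^\mu}(h(x)).$$
So $f_{\lambda^\mu}$ has no connection. By Lemma 6.2, $\mathcal W_{\theta_{\lambda^\mu}}$ is the extension closure of $M_\alpha$ and $M_\beta$, independently of $\mu$.

The image of our map is convex. It contains $\theta_\lambda$, the image of Lebesgue measure. By (F2), it lies in $E$.

**Injectivity.** We have $h(f^m(0))=f_{\lambda^\mu}^m(0)$ for all $m\ge0$. So $\lambda^\mu$ determines $h$ on a dense set. It therefore determines $h$, and hence $\mu$.

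**Surjectivity.** Let $\eta\in E$. Then $\eta(M_\alpha)=0$, and $\eta$ is negative on the simple modules at the vertices $1,\dots,\ell$. Thus $\eta=\theta_{\lambda'}$ for some $\lambda'\in\mathbb R_{>0}^\ell$.

Put $\lambda(\tau)=(1-\tau)\lambda+\tau\lambda'$ for $0\le\tau\le1$. Since $E$ is convex, all $\theta_{\lambda(\tau)}$ have the same stable modules. By Lemma 6.2, no $f_{\lambda(\tau)}$ has a connection. Consider the points
$$z_m(\tau)=f_{\lambda(\tau)}^m(b_1(\tau)),\qquad m\ge0.$$
They never equal $a_q(\tau)$ for $0<q<\ell$. By induction on $m$, each $z_m$ is continuous in $\tau$, and the index $i$ with $z_m(\tau)\in I_i(\tau)$ is independent of $\tau$.

By (K1), for each $\tau$ the points $z_m(\tau)$ are distinct and dense. Their relative order is therefore independent of $\tau$. Hence $z_m(0)\mapsto z_m(1)$ extends to an increasing homeomorphism
$$h:[0,|\lambda|)\to[0,|\lambda'|).$$
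It maps each $I_i$ onto the corresponding interval for $\lambda'$. The identity $hf=f_{\lambda'}h$ holds on a dense set, and both sides are continuous on each $I_i$, so it holds everywhere. The measure $\mu(B)=\operatorname{Leb}(h(B))$ is therefore $f$-invariant, and $\lambda^\mu=\lambda'$.

**Conclusion.** This proves the first assertion of Theorem D. Distinct ergodic probability measures are mutually singular, and hence linearly independent. By injectivity, their images in $V$ are linearly independent too. So there are finitely many of them, say $d$, with images $\eta_1,\dots,\eta_d$. By the ergodic decomposition theorem,
$$E=\Big(\sum_{i=1}^d\mathbb R_{\ge0}\eta_i\Big)\setminus\{0\}.$$
The second assertion follows from (K2). ∎

For $d\ge2$, the extremal rays of this cone are not closures of TF classes. So in Theorem A(3), unlike in the theorem of [AI] for a single object, it is necessary to add the faces.
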